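\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Two theorems on non-separable AF-algebras]
{Short proofs of Katsura's two theorems on non-separable AF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura proved that non-separable AF-algebras are not determined by their
Bratteli diagrams, and that they can be prime without being primitive.
We give short, self-contained proofs of both theorems.
The first holds because $\ell^2(\N)$ contains an uncountable linearly
independent set. For the second we use the algebra generated by the
coordinate projections and the finite coordinate permutations on
$\ell^2(X^{\N})$, with $X$ uncountable. Its primeness follows from the
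identity $\|a\otimes b\|=\|a\|\,\|b\|$, with no analysis of its ideals.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra is \emph{AF} if it has a set of finite-dimensional
$C^*$-subalgebras that is directed by inclusion and has dense union.
We call such a set a \emph{directed family}. Its \emph{Bratteli diagram}
consists of the ordered set itself, the sizes of the simple summands of each
member, and the multiplicity matrix of each inclusion.
A $C^*$-algebra is \emph{prime} if any two non-zero closed two-sided ideals
have non-zero intersection, and \emph{primitive} if it has a faithful
irreducible representation. Its \emph{density} is the least cardinality of a
dense subset. We write $\N=\{1,2,\dots\}$.

Katsura's paper \cite{K} has two main theorems (Theorems 1.6 and 1.7 in the
arXiv version). They are the first sentences of the two statements below.

\begin{theorem}\label{A}
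There are two non-isomorphic AF-algebras having directed families with
isomorphic Bratteli diagrams. Both algebras can be chosen to have any
prescribed uncountable density $\kappa$, with all members of both families
full matrix algebras.
\end{theorem}

\begin{theorem}\label{B}
There is a non-separable AF-algebra that is prime but not primitive.
It can be chosen unital, of any prescribed uncountable density $\kappa$,
and with no faithful cyclic representation.
\end{theorem}

\subsection*{Previous work on Theorem \ref{A}}
Bratteli \cite{B} showed that the diagram of an increasing \emph{sequence}
determines the limit. Katsura's counterexample \cite[\S2]{K} is a pair of
extensions of $c_0(X)$ by a direct sum of copies of $M_2$, indexed by the
two-element subsets of an uncountable set $X$. He computes the two diagrams
and shows that any isomorphism respects the extensions. He then shows, by a
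combinatorial argument and a norm estimate, that only one of the extensions
splits. He remarks that he could not find an example built from full matrix
algebras.

Later, Farah and Katsura \cite{FK} constructed $2^\kappa$ non-isomorphic
limits of full matrix algebras in each uncountable density $\kappa$, all with
the $K$-theory and Cuntz semigroup of the CAR algebra. That deeper result
uses stationary sets and Shelah's non-structure theory.

\subsection*{Previous work on Theorem \ref{B}}
Dixmier \cite{D} proved that separable prime $C^*$-algebras are primitive.
Weaver \cite{W} gave the first non-separable counterexample, by transfinite
induction. Crabb \cite{C} gave another. Katsura gave AF examples in
\cite[\S3]{K} and, as a graph algebra, in \cite[\S13]{K3}. Abrams and Tomforde
\cite{AT} characterized the primitive graph $C^*$-algebras and obtained many
more AF examples.

The simplest proofs of Theorem \ref{B} known to me are those of \cite{K} and
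\cite{AT}. (I know \cite{C} only from secondary sources, so this comparison
does not cover it.) Like Weaver's argument, both obtain primeness by first
showing that every non-zero ideal contains one of a distinguished family of
projections. In \cite{K} this takes a multiplication table for a system of
matrix units, the description of ideals in an inductive limit, and a
minimal-support argument. In \cite{AT} it takes the Cuntz--Krieger uniqueness
theorem for uncountable graphs.

\subsection*{What is new}
The contribution of this note is the two proofs, which to my knowledge are
new. They use only linear algebra and basic facts about operators on Hilbert
space and their tensor products.

For Theorem \ref{A}, we show that the compact operators on a separable and on
a non-separable Hilbert space already form an example, so that
non-isomorphism is immediate. Katsura considers this very pair in
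\cite[Example~1.5]{K}. He sets it aside because his inductive system for the
separable algebra repeats the same subalgebras and does not come from a
directed family. Using linearly independent vectors in place of orthonormal
ones removes that defect. It also supplies the example with full matrix
algebras that was missing in \cite{K}.

For Theorem \ref{B}, we use a different algebra, in which the step of finding
projections in ideals disappears. Given non-zero $a$ and $b$, a permutation
unitary $u$ satisfies $aub\ne0$.

The ingredients are classical. Geometric sequences are the textbook example
of a large linearly independent set in $\ell^2(\N)$. Permuting coordinates to
make two local objects independent is the device behind the Hewitt--Savage
zero--one law and St{\o}rmer's work on symmetric states \cite{S}. Our
obstruction to primitivity is that a vector is annihilated by all but
countably many members of an orthogonal family of projections. This is the
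obstruction used in \cite{K}, following \cite{W}, and in \cite{AT}.

\section{Proof of Theorem \ref{A}}

Fix a set $T\subset(0,1)$ of cardinality $\aleph_1$. Let $(v_t)_{t\in T}$ be
any linearly independent family in a Hilbert space, and let $H$ be its closed
linear span. For non-empty finite $F\subset T$, let $P_F$ be the orthogonal
projection onto $H_F=\operatorname{span}\{v_t:t\in F\}$, and put
\[
K_F=P_F\,B(H)\,P_F\cong M_{|F|}.
\]
We have $K_F\subset K_G$ if and only if $H_F\subset H_G$. By linear
independence, this holds if and only if $F\subset G$. Each such inclusion has
multiplicity one, since the minimal projections of both algebras have rank
one on $H$. As $\bigcup_F H_F$ is dense in $H$, the union of the $K_F$ is
dense in the algebra $\K(H)$ of compact operators. Thus $\{K_F\}$ is a
directed family for $\K(H)$, and \emph{its Bratteli diagram does not depend
on the vectors $v_t$}.

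Apply this to the two families
\[
v_t=(1,t,t^2,\dots)\in\ell^2(\N)
\qquad\text{and}\qquad
v_t=\delta_t\in\ell^2(T).
\]
The first is linearly independent by Vandermonde's determinant, and the
second is orthonormal. The algebra $\K(H)$ is separable in the first case and
non-separable in the second. This proves Katsura's statement.

\medskip
\emph{Prescribing the density.}
Take a set $Y$ of cardinality $\kappa$ and tensor both algebras with
$U=\bigotimes_{y\in Y}M_2$. Since $U$ has density $\kappa$ and $\K(H)$ has
density at most $\aleph_1$, both products have density $\kappa$.
For finite $E\subset Y$ let $U_E=\bigotimes_{y\in E}M_2\subset U$.
In both cases the subalgebras
\[
K_F\otimes U_E\cong M_{|F|\,2^{|E|}}
\]
form a directed family, ordered as the pairs $(F,E)$ are by coordinatewise
inclusion. The multiplicity from $(F,E)$ to $(F',E')$ is
$2^{|E'\setminus E|}$. So the two diagrams again agree.

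The first algebra has a countable approximate unit $(e_n\otimes1)$, where the
$e_n$ are finite-rank projections increasing to $1_H$. The second has none.
Indeed, any countable subset of it lies in the closure of a countable union
$\bigcup_n K_{F_n}\otimes U_{E_n}$. That subset is therefore annihilated by
the non-zero projection $P_{\{t\}}\otimes1$ for any
$t\in T\setminus\bigcup_nF_n$. Hence the algebras are not isomorphic. \qed

\section{Proof of Theorem \ref{B}}

Let $X$ be a set of uncountable cardinality $\kappa$. The space
$\ell^2(X^{\N})$ has an orthonormal basis $(\delta_\omega)$ indexed by all
maps $\omega\colon\N\to X$. Let $S_n$ be the group of permutations of $\N$
that fix every $i>n$. The group $S_\infty=\bigcup_nS_n$ is countable.
For $i\in\N$, $x\in X$ and $g\in S_\infty$, define projections $p_{i,x}$ and
unitaries $u_g$ by
\[
p_{i,x}\,\delta_\omega=
\begin{cases}
\delta_\omega&\text{if }\omega(i)=x,\\
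0&\text{otherwise,}
\end{cases}
\qquad\qquad
u_g\,\delta_\omega=\delta_{\omega\circ g^{-1}}.
\]
The $p_{i,x}$ commute with each other, $u_gu_h=u_{gh}$, and
$u_g\,p_{i,x}\,u_g^*=p_{g(i),x}$. Let $A$ be the $C^*$-algebra generated by
all the $p_{i,x}$ and $u_g$. It is unital. It has density $\kappa$, because
it has $\kappa$ generators and the projections $p_{1,x}$, $x\in X$, are
non-zero and mutually orthogonal.

\medskip
\emph{$A$ is AF.}
For $n\in\N$ and finite $F\subset X$, let $D_{n,F}$ be the algebra generated
by $1$ and the finitely many commuting projections $p_{i,x}$ with $i\le n$
and $x\in F$. It is finite-dimensional, and $u_gD_{n,F}u_g^*=D_{n,F}$ for
$g\in S_n$. Hence
\[
A_{n,F}=\operatorname{span}\{d\,u_g: d\in D_{n,F},\ g\in S_n\}
\]
is a finite-dimensional $*$-algebra. These algebras increase with $n$ and
$F$. Their union contains the generators, so it is dense in $A$.

\medskip
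\emph{$A$ is prime.}
Let $a,b\in A_{n,F}$. Splitting the coordinates into the first $n$, the next
$n$, and the rest gives
\[
\ell^2(X^{\N})=\ell^2(X^n)\otimes\ell^2(X^n)\otimes
\ell^2\bigl(X^{\{2n+1,2n+2,\dots\}}\bigr).
\]
The generators of $A_{n,F}$ act on the first factor only, so
$a=a_0\otimes1\otimes1$ and $b=b_0\otimes1\otimes1$. Let $g\in S_{2n}$
exchange $i$ and $n+i$ for each $i\le n$. Then $u_g$ swaps the first two
factors, and
\[
\|a\,u_g\,b\|=\|a\,u_g\,b\,u_g^*\|=\|a_0\otimes b_0\otimes1\|=\|a\|\,\|b\|.
\]
Thus the identity
\[
\sup_{g\in S_\infty}\|a\,u_g\,b\|=\|a\|\,\|b\|
\]
holds for all $a,b$ in the dense subalgebra $\bigcup A_{n,F}$. Both sides are
continuous in $(a,b)$, since every $u_g$ has norm one. So the identity holds
for all $a,b\in A$. If $a$ and $b$ are non-zero elements of ideals $I$ and
$J$, then some $a\,u_g\,b$ is a non-zero element of $I\cap J$.

\medskip
\emph{$A$ is not primitive.}
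Let $\pi$ be a representation of $A$ with a cyclic vector $\xi$. The
projections $\pi(p_{1,x})$, $x\in X$, are mutually orthogonal. By Bessel's
inequality, each vector $\pi(u_g)\xi$ is annihilated by all but countably
many of them. Since $S_\infty$ is countable and $X$ is not, there is an
$x\in X$ with $\pi(p_{1,x})\pi(u_g)\xi=0$ for every $g\in S_\infty$.
For $d$ in any $D_{n,F}$ we then have
\[
\pi(p_{1,x})\,\pi(d\,u_g)\xi=\pi(d)\,\pi(p_{1,x})\,\pi(u_g)\xi=0.
\]
The vectors $\pi(d\,u_g)\xi$ span a dense subspace, so $\pi(p_{1,x})=0$ and
$\pi$ is not faithful. Every non-zero irreducible representation is cyclic,
so $A$ is not primitive. \qed

\end{document}
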